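\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\TMM}{\widetilde{\mathcal M}}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ba}{\mathbf a}
\newcommand{\BEff}{\overline{\operatorname{Eff}}}
\newcommand{\BMov}{\overline{\operatorname{Mov}}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
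\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}

\title{Extremal divisors and Cox rings of quotients of $\BM_{1,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$ and every group $G$ permuting the marked points, we decide whether infinitely many Chen--Coskun divisors remain extremal on $\BM_{1,n}/G$, whether this quotient is a Mori dream space, and whether its movable cone is polyhedral. For $n\geq 5$, no such quotient is a Mori dream space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\BM_{g,n}$ for the moduli space of stable $n$-pointed curves of genus $g$. Chen and Coskun \cite{CC} proved that for $n\geq 3$ the pseudo-effective cone $\BEff(\BM_{1,n})$ has infinitely many extremal rays, so that $\BM_{1,n}$ is not a Mori dream space. Chen and Patel \cite{CP} found further extremal divisors in genus one. For $g\geq 2$, Mullane constructed infinitely many extremal divisors when $n\geq g+1$ \cite{M1} and showed that the cone is not polyhedral when $n\geq 2$ \cite{M2}. In genus zero, Castravet, Laface, Tevelev and Ugaglia \cite{CLTU} proved non-polyhedrality for $n\geq 10$. The bound was lowered to $8$ by Mullane and then to $7$ by Braun, see \cite{Braun}.

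These results do not descend when the marked points are partly unordered, since both polyhedrality and the Mori dream property can be gained in a finite quotient. For example, the effective cone of $\TMM_{1,n}=\BM_{1,n}/\fS_n$ is simplicial \cite[Theorem 5.1]{CC}. Chen and Coskun observed that their divisors survive on certain intermediate quotients, and they asked which quotients have a non-polyhedral effective cone. In this paper we determine exactly to which quotients their construction, and their conclusion on the Mori dream property, extend.

For a subgroup $G\subset\fS_n$, let $X_G$ be the coarse space of $\BM_{1,n}/G$. Put $\Lambda=\{\ba\in\bbZ^n:\sum a_i=0\}$. For a primitive vector $\ba\in\Lambda$, the Chen--Coskun divisor $D_\ba$ is the closure of the locus of $(E;p_1,\ldots,p_n)\in\MM_{1,n}$ with $\sum a_ip_i\sim 0$. Let $Z_G$ be the centralizer of $G$ in $\GL(\Lambda)$. The group $G$ is \emph{set-transitive} if it is transitive on the $k$-element subsets of $[n]=\{1,\ldots,n\}$ for every $k$.

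\begin{theorem}
\label{thm:main}
Let $n\geq 3$ and let $G\subset\fS_n$ be any subgroup.
\begin{enumerate}
\item Infinitely many $D_\ba$ have extremal image in $X_G$ if and only if $Z_G$ is infinite. In that case infinitely many of the images are both extremal and rigid, and $\BEff(X_G)$ is not polyhedral.
\item $X_G$ is a Mori dream space if and only if either $n=3$ and $G$ is non-trivial, or $n=4$ and $G$ is transitive.
\item The closed movable cone $\BMov(X_G)$ is polyhedral if and only if $X_G$ is a Mori dream space or $G$ is set-transitive.
\end{enumerate}
\end{theorem}

Thus $\TMM_{1,n}$ is not a Mori dream space for any $n\geq 5$, although its effective and movable cones are rational polyhedral, and the bound $5$ is sharp. For the corresponding question in genus zero, see \cite[Remark 7.8]{BM}.

The conditions on $G$ are easy to test. We will see that $Z_G$ is finite exactly when $\Lambda_\bbQ$ is a sum of pairwise non-isomorphic rational representations that are irreducible over $\bbR$. So (1) gives infinitely many rays for all groups with at least three orbits, and also for transitive groups such as the dihedral group of the $n$-gon with $n=5$ or $n\geq 7$. By \cite{BP}, the set-transitive groups are the symmetric and alternating groups and four exceptional groups, of degrees $5$, $6$, $9$ and $9$.

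The divisors $D_\ba$ are not the only obstruction to polyhedrality of the effective cone. The group $\fS_{n-2}\times\fS_2$ has finite centralizer, yet the next result applies to it.

\begin{theorem}
\label{thm:pair}
If $n\geq 4$ and $G$ preserves a two-element subset of $[n]$, then $\BEff(X_G)$ is not polyhedral. For $n=3,4$, the cone $\BEff(X_G)$ is polyhedral if and only if $G$ has an orbit with at least $n-1$ elements.
\end{theorem}

This settles the question of Chen and Coskun on effective cones for $n\leq 4$, but not in general. For $n\geq 5$ we leave it open when $Z_G$ is finite, $G$ preserves no pair, and $G$ is not set-transitive.

Several ideas come from earlier work. Part (1) uses birational automorphisms that generalize those of $\BM_{1,3}$ in \cite[Section 4.1]{CC}. Our use of test curves in the boundary follows Keel and M$^{\rm c}$Kernan \cite{KMcK} and \cite[Section 5]{CC}. To rule out finite generation, we find linear functions $L$ and $M$ such that $L=0$ forces $M\leq 0$, together with divisors on which $M/L$ is unbounded. This is a form of Mullane's argument in \cite{M2}. For $\TMM_{1,n}$ it cannot be applied to the effective or movable cone. We apply it instead to leading terms of sections along a boundary stratum of codimension two, on which the symmetry among the marked points is broken.

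Section~\ref{sec:prelim} collects divisor classes and test curves. Section~\ref{sec:extremal} proves Theorem~\ref{thm:main}(1). Sections~\ref{sec:movable} and~\ref{sec:cox} treat the movable cone and the Cox ring, and together prove (2) and (3). Theorem~\ref{thm:pair} is proved in Section~\ref{sec:pair}.

\section{Preliminaries on $\BM_{1,n}$ and its quotients}
\label{sec:prelim}

We work over $\bbC$ and take divisor classes on the moduli stack. Markings may be indexed by any finite set. The standard formulas below can be found in \cite{AC} and \cite[Section 2]{CC}.

\subsection{Divisor classes}

For $S\subset[n]$ with $|S|\geq 2$, let $\delta_S$ be the divisor of curves having a rational tail marked by $S$. The Hodge class $\lambda=\delta_{\irr}/12$ and the $\delta_S$ form a basis of $\operatorname{Pic}_\bbQ=N^1_\bbQ$. We write a class as
$$D=\ell(D)\lambda+\sum_S b_S(D)\delta_S,$$
and abbreviate $b_{\{i,j\}}$ and $\delta_{\{i,j\}}$ to $b_{ij}$ and $\delta_{ij}$. We have
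$$\psi_i=\lambda+\sum_{S\ni i}\delta_S,\qquad K_{\BM_{1,n}}=(n-11)\lambda+\sum_S(|S|-2)\delta_S.$$

The variety $X_G$ is normal, projective and $\bbQ$-factorial. Pullback identifies $N^1(X_G)$ with $N^1(\BM_{1,n})^G$. By averaging, it identifies $\BEff(X_G)$ and $\BMov(X_G)$ with the invariant parts of the corresponding cones of $\BM_{1,n}$. Here a rational class is movable if its stable base locus has codimension at least two.

For primitive $\ba\in\Lambda$, let $\Theta_\ba$ be one third of the closure of the locus in $\MM_{1,n}$ where $\sum a_ip_i$ has order exactly two. It is an effective $\bbQ$-divisor without boundary components. Apply \cite[Proposition 3.1]{CC}, a formula going back to Hain, to $\ba$ and $2\ba$ with the zero entries deleted, and pull back by the forgetful map. This gives
\begin{equation}
\label{eq:classes}
\begin{gathered}
\ell(\Theta_\ba)=\frac12\sum_i a_i^2,\qquad b_S(\Theta_\ba)=-\sum_{\{i,j\}\subset S}a_ia_j,\\
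D_\ba=\Theta_\ba-\lambda-\sum_{S\supset\supp\ba}\delta_S.
\end{gathered}
\end{equation}

\subsection{Test curves}

Let $A\subset[n]$ with $|A|\geq 2$. Attaching a fixed smooth rational tail marked by $A$ at a point $*$ defines a map $\iota_A:\BM_{1,A^c\cup\{*\}}\to\BM_{1,n}$. Since $\iota_A^*\delta_A=-\psi_*$, we have
\begin{equation}
\label{eq:restrict}
\iota_A^*D=(\ell-b_A)\lambda+\sum_{T\subset A^c,\ |T|\geq 2}b_T\,\delta_T+\sum_{\emptyset\neq T\subset A^c}(b_{A\cup T}-b_A)\,\delta_{T\cup\{*\}}.
\end{equation}
We also attach to $D$ the quadratic form
$$Q_D(x)=\sum_{i<j}b_{ij}(x_i-x_j)^2,$$
which we regard as an element of $\Sym^2\Lambda_\bbR$. The standard basis of $\bbZ^n$ is denoted by $e_1,\ldots,e_n$.

\begin{lemma}
\label{lem:test}
Let $D$ be a pseudo-effective class.
\begin{enumerate}
\item[(a)] The form $Q_D$ is positive semidefinite. For each $i$ we have $\sum_{j\neq i}b_{ij}\geq 0$, and equality forces every term of this sum to vanish.
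\end{enumerate}
Suppose further that $D$ is a limit of classes of effective divisors not containing $\delta_A$.
\begin{enumerate}
\item[(b)] The class $\iota_A^*D$ is pseudo-effective. Hence $\sum_{j\notin A}(b_{A\cup\{j\}}-b_A)\geq 0$, and $\ell\geq b_A$ if $A=[n]$.
\item[(c)] If $|A|\geq 3$, then $(|A|-2)b_A\leq\sum_{i\in A}b_{A\setminus\{i\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x\in\bbZ^n$ and a general $(E;p_1,\ldots,p_n)$. The family $(E;p_1+x_1t,\ldots,p_n+x_nt)$, $t\in E$, has degree $(x_i-x_j)^2$ on $\delta_{ij}$ and misses the other boundary divisors. It passes through a general point, so $Q_D(x)\geq 0$. If $Q_D(e_i)=\sum_j b_{ij}$ vanishes, then $e_i$ lies in the kernel of $Q_D$, so all $b_{ij}$ vanish. This proves (a).

As the tail varies, the images of $\iota_A$ cover a dense subset of $\delta_A$. This gives the first claim of (b), and the others follow from \eqref{eq:restrict} and (a).

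For (c), take a general curve in $\delta_A$ and move the node along the rational component. These families cover a dense subset of $\delta_A$. They have degree $2-|A|$ on $\delta_A$, degree one on each $\delta_{A\setminus\{i\}}$, and degree zero on the other boundary divisors.
\end{proof}

Let $\CC$ be the closed cone spanned by the prime divisors other than the $\delta_S$. It contains the movable cone. A sum of two closed subcones of $\BEff$ is closed, because $\BEff$ contains no line. Therefore
\begin{equation}
\label{eq:decomp}
\BEff(\BM_{1,n})=\CC+\sum_S\bbR_{\geq 0}\,\delta_S.
\end{equation}
If $D\in\CC$ is $\fS_n$-invariant, say $b_S=\beta_{|S|}$, then Lemma~\ref{lem:test} gives
\begin{equation}
\label{eq:symmetric}
0\leq\beta_2\leq\cdots\leq\beta_n\leq\ell,\qquad
\frac{\beta_2}{\binom22}\geq\frac{\beta_3}{\binom32}\geq\cdots\geq\frac{\beta_n}{\binom n2}.
\end{equation}
In particular, the $\fS_n$-average of a pseudo-effective class has non-negative coefficients, as shown in \cite[Theorem 5.1]{CC}.

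The following observation will be our test for finite generation.

\begin{lemma}
\label{lem:bound}
Let $\Sigma$ be a finitely generated convex cone. Let $L$ and $M$ be linear functions such that $L\geq 0$ on $\Sigma$ and $M\leq 0$ on $\Sigma\cap\{L=0\}$. Then $M\leq CL$ on $\Sigma$ for some constant $C>0$.
\end{lemma}

\begin{proof}
Any large $C$ works for each of the finitely many generators.
\end{proof}

\section{Extremality of $D_\ba$ on $X_G$}
\label{sec:extremal}

The divisor $D_{e_i-e_j}$ is empty, and in this section we let the symbol stand for $\delta_{ij}$ instead. We first strengthen the extremality theorem of \cite{CC} from single divisors to collections of $\binom n2$ divisors. Note that every primitive vector has the form $\gamma(e_1-e_2)$ with $\gamma\in\GL(\Lambda)$.

\begin{proposition}
\label{prop:facet}
Let $n\geq 3$ and $\gamma\in\GL(\Lambda)$, and put
$$\FF=\{D_{\gamma(e_i-e_j)}: i<j\}\cup\{\delta_S: 3\leq|S|<n\}.$$
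Then $\lambda$ and the members of $\FF$ are linearly independent and span a facet of $\BEff(\BM_{1,n})$. Every effective divisor supported on $\FF$ is rigid.
\end{proposition}

\begin{proof}
Let $\cA\to\MM_{1,1}$ be the abelian scheme with fibers $E^n/E=\operatorname{Hom}(\Lambda,E)$. Contracting rational tails gives a birational morphism
$$\varphi:\BM_{1,n}\setminus\delta_{\irr}\to\cA.$$
Its exceptional divisors are the $\delta_S$ with $|S|\geq 3$. The order of vanishing along $\delta_{[n]}$ is the multiplicity along the zero section, and the diagonal $\Delta_{ij}$ pulls back to $\sum_{S\supset\{i,j\}}\delta_S$.

Call a prime divisor $D$ \emph{ordinary} if it is the proper transform of a divisor in $\cA$. Then $\varphi(D)\sim_\bbQ\sum b_{ij}\Delta_{ij}$. Hence $Q_D(x)$ is the degree of $\varphi(D)$ on the curve $t\mapsto(x_1t,\ldots,x_nt)$. Pulling back by $\varphi$ shows that the multiplicity of $\varphi(D)$ along the zero section is
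$$\mu(D)=\tau(Q_D)-b_{[n]}(D),\qquad\text{where}\quad\tau(Q)=\frac12\sum_iQ(e_i),\quad \tau(Q_D)=\sum_{i<j}b_{ij}.$$
The group $\GL(\Lambda)$ acts on $\cA$ and fixes the zero section. So it permutes the ordinary divisors, with $\gamma D_\ba=D_{\gamma\ba}$, $Q_{\gamma D}=\gamma Q_D$ and $\mu(\gamma D)=\mu(D)$.

Extend $\mu$ linearly to $N^1$ by the formula above, and consider the linear function
$$L(D)=\tau(\gamma^{-1}Q_D)-\mu(D).$$
For ordinary $D$ it equals $b_{[n]}(\gamma^{-1}D)$. It vanishes on $\lambda$ and on $\FF$. We claim that every prime divisor $D\notin\FF$ satisfies
\begin{equation}
\label{eq:gap}
\tbinom n2L(D)\geq\tau(\gamma^{-1}Q_D)\geq 0.
\end{equation}
This is clear for $\delta_{\irr}$ and $\delta_{[n]}$. Otherwise $D$ is ordinary and $\gamma^{-1}D\in\CC$. Then \eqref{eq:gap} is the inequality $\beta_n\geq\beta_2\geq 0$ for the $\fS_n$-average of $\gamma^{-1}D$.

Let $\CC'$ be the closed cone spanned by the prime divisors outside $\FF$. As in \eqref{eq:decomp}, $\BEff$ is spanned by $\CC'$ and $\FF$. Suppose that $D\in\CC'$ and $L(D)=0$. By \eqref{eq:gap} the semidefinite form $\gamma^{-1}Q_D$ has trace zero. So all $b_{ij}$ vanish, and then $b_{[n]}=L(D)=0$. Lemma~\ref{lem:test}(c) and induction on $|S|$ give $b_S\leq 0$ for $3\leq|S|<n$. The $\fS_n$-average of $D$ has non-negative coefficients, so $D\in\bbR_{\geq 0}\lambda$.

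Thus the face $\{L=0\}$ is spanned by $\lambda$ and $\FF$. The forms $Q_D$ of the divisors $D_{\gamma(e_i-e_j)}$ are a basis of $\Sym^2\Lambda_\bbR$. The other generators are independent and have $Q_D=0$. So all the generators are independent, and their number is one less than the Picard number.

Finally, let $D'$ be effective and linearly equivalent to a divisor supported on $\FF$. All components of $D'$ have $L=0$, so each lies in $\FF$ or has class a positive multiple of $\lambda$. By linear independence the two divisors are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $\gamma\in Z_G$, then $G$ permutes the divisors $D_{\gamma(e_i-e_j)}$. By Proposition~\ref{prop:facet}, each orbit sum is rigid and spans an extremal ray of the invariant part of $\BEff(\BM_{1,n})$. So the image of each $D_{\gamma(e_i-e_j)}$ in $X_G$ is extremal and rigid. The vectors $\gamma(e_i-e_j)$ determine $\gamma$, and $D_\ba$ determines $\ba$ up to sign. Hence there are infinitely many such images when $Z_G$ is infinite. Being rigid, they span distinct rays.

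Now suppose that $Z_G$ is finite, and decompose $\Lambda_\bbQ=\bigoplus V_s$ into irreducible rational representations. These are pairwise non-isomorphic. Otherwise $\Lambda$ would have a non-zero nilpotent $G$-endomorphism $\nu$, and $1+\nu\in Z_G$ would have infinite order.

They are also irreducible over $\bbR$. If $V_s\otimes\bbR$ were reducible, then $B=\operatorname{End}_G(V_s)$ would be a division algebra while $B\otimes\bbR$ would not. The group of elements of norm $\pm1$ in $B\otimes\bbR$ would then be non-compact. By Hey's theorem, see \cite{Kleinert}, the units of an order in $B$ are cocompact in this group, so they would be infinite in number. A subgroup of finite index, acting trivially on the other summands, would preserve $\Lambda$, which is a contradiction.

It remains to show that these two properties of the $V_s$ leave only finitely many $D_\ba$ with extremal image. (By the first paragraph, this also shows that they force $Z_G$ to be finite.) Write $\ba=\sum\ba_s$ with $\ba_s\in V_s$, and denote $G$-averages by a bar. By Schur's lemma, the average of $\ba^2\in\Sym^2\Lambda_\bbR$ is $\sum|\ba_s|^2q_s$ for fixed invariant elements $q_s$. The class $\Theta_\ba$ is linear in $\ba^2$, so
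$$\overline\Theta_\ba=\sum_s|\ba_s|^2\theta_s$$
for fixed classes $\theta_s$. Taking $\ba\in V_s$ shows that $\theta_s$ is effective and non-zero, with $\mu(\theta_s)=0$.

The numbers $|\ba_s|^2$ are non-negative rationals with bounded denominators. By Dickson's lemma, any infinite set of primitive vectors contains two vectors $\ba$ and $\ba'$ with the same support, of size at least three, such that $|\ba'_s|\geq|\ba_s|$ for all $s$, strictly for some $s$. By \eqref{eq:classes},
$$\overline D_{\ba'}=\overline D_\ba+\sum_s\big(|\ba'_s|^2-|\ba_s|^2\big)\theta_s.$$
The two summands are effective and non-zero. They are not proportional, since $\mu$ takes the values $1$ and $0$ on them. So the image of $D_{\ba'}$ is not extremal.
\end{proof}

\section{Movable divisors on $X_G$}
\label{sec:movable}

We will use two kinds of effective divisors. For $A\subset[n]$, distinct markings $i,j,m$ and an integer $k\geq 1$, put
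$$\Theta_A=\sum_{\{i,j\}\subset A}\Theta_{e_i-e_j},\qquad \Theta^k_{ijm}=\Theta_{(k+1)e_i-ke_j-e_m}.$$
By \eqref{eq:classes}, we have $\ell(\Theta_A)=\binom{|A|}2$ and $b_S(\Theta_A)=\binom{|S\cap A|}2$. The non-zero coefficients $b_S(\Theta^k_{ijm})$ are
\begin{equation}
\label{eq:table}
\begin{array}{c|cccc}
S\cap\{i,j,m\}&\{i,m\}&\{j,m\}&\{i,j\}&\{i,j,m\}\\ \hline
b_S&k+1&-k&k^2+k&k^2+k+1.
\end{array}
\end{equation}

\subsection{Set-transitive groups}

\begin{proposition}
\label{prop:cube}
If $G$ is set-transitive, then $\BMov(X_G)$ is the rational polyhedral cone defined by \eqref{eq:symmetric}.
\end{proposition}

\begin{proof}
Every $G$-invariant class is $\fS_n$-invariant, so the inequalities are necessary. Let $D$ be a rational class satisfying them. Its coefficients are non-negative and $\lambda$ is semi-ample, so its stable base locus lies in $\bigcup\delta_A$.

Fix $A$ with $|A|=k$ and put $F=\beta_k\binom k2^{-1}\Theta_A$. If $j=|S\cap A|\geq 2$, then
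$$b_S(F)=\beta_k\tbinom j2\big/\tbinom k2\leq\beta_j\leq\beta_{|S|},$$
with equality for $S=A$. The other $b_S(F)$ vanish, and $\ell(F)=\beta_k\leq\ell(D)$. Thus $D-F$ is a non-negative combination of boundary divisors different from $\delta_A$. So $\delta_A$ is not in the stable base locus of $D$.
\end{proof}

\subsection{The other groups}

To make a divisor class invariant, we take a maximum over $G$ in place of an average. Let $F$ be an effective $\bbQ$-divisor without boundary components, and set
\begin{equation}
\label{eq:hat}
\hat b_S=\max\Big(0,\ \max_{g\in G}b_{gS}(F)\Big),\qquad
\widehat F=F+\sum_S\big(\hat b_S-b_S(F)\big)\delta_S.
\end{equation}

\begin{lemma}
\label{lem:hat}
The divisor $\widehat F$ is effective, and its class is $G$-invariant and movable.
\end{lemma}

\begin{proof}
Effectivity is clear. The class is $\ell(F)\lambda+\sum\hat b_S\delta_S$, which is invariant and has non-negative coefficients. So its stable base locus lies in the union of the $\delta_S$ with $\hat b_S>0$. For such $S$ there is $g\in G$ with $\hat b_{gS}=b_{gS}(F)$, and then $g^{-1}\widehat F$ does not contain $\delta_S$.
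\end{proof}

\begin{proposition}
\label{prop:movable}
The cone $\BMov(X_G)$ is not polyhedral if $n=3$ and $G$ is trivial, if $n=4$ and $G$ is intransitive, or if $n\geq 5$ and $G$ is not set-transitive.
\end{proposition}

\begin{proof}
Let $n=3$. Each class $\Theta_\ba$ is movable, because the locus where $\sum a_ip_i$ has order exactly three has class $8\Theta_\ba$ and shares no component with $\Theta_\ba$. By Lemma~\ref{lem:test}(a), the functions $L=b_{13}+b_{23}$ and $M=b_{13}$ satisfy the sign conditions of Lemma~\ref{lem:bound} on the movable cone. On $\Theta^k_{123}$ we have $L=1$ and $M=k+1$, so the cone is not finitely generated.

In the other cases, $G$ is intransitive on $r$-element subsets for some $r$. Passing to complements, we may assume that $r\geq 3$. Any two $r$-element subsets are linked by a chain of exchanges of one element. Hence there is a set $A$ with $|A|=r-1\geq 2$ such that the sets $A\cup\{i\}$, $i\notin A$, do not all lie in one orbit. Fix $i_0\notin A$ and $m\in A$. Let $I$ consist of the $i\notin A$ for which $A\cup\{i\}$ lies in the orbit of $A\cup\{i_0\}$, and let $J=A^c\setminus I\neq\emptyset$. Put
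$$L=\sum_{j\notin A}(b_{A\cup\{j\}}-b_A),\qquad M=b_{A\cup\{i_0\}}-b_A.$$
For $D\in\BMov(X_G)$, apply Lemma~\ref{lem:test}(a) to the pseudo-effective class $\iota_A^*D$ and the marking $*$. It shows that $L(D)\geq 0$, and that $L(D)=0$ implies $M(D)=0$.

Now take
$$F=N\Theta_A+\sum_{i\in I,\ j\in J}\Theta^k_{ijm},\qquad B=N\tbinom{|A|}2.$$
For $i\in I$ and $j\in J$, table \eqref{eq:table} gives
$$b_A(F)=B,\qquad b_{A\cup\{i\}}(F)=B+(k+1)|J|,\qquad b_{A\cup\{j\}}(F)=B-k|I|.$$
If $S\not\supset A$, then $b_S(N\Theta_A)\leq B-N$. So for $N$ large compared with $k$, the displayed coefficients are positive and exceed $b_S(F)$ for all $S\not\supset A$. By the definition of $I$, they are therefore unchanged in $\widehat F$. Thus
$$L(\widehat F)=|I||J|,\qquad M(\widehat F)=(k+1)|J|.$$
As $k$ is arbitrary, Lemmas~\ref{lem:bound} and~\ref{lem:hat} finish the proof.
\end{proof}

\section{The Cox ring of $X_G$}
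\label{sec:cox}

Let $\Gamma$ be a lattice of Cartier divisors on the coarse space of $\BM_{1,n}$, supported on the boundary, whose classes span $N^1(\BM_{1,n})^G$. Put
$$R(\Gamma)=\bigoplus_{D\in\Gamma}H^0(\BM_{1,n},D).$$

\begin{lemma}
\label{lem:cox}
$X_G$ is a Mori dream space if and only if $R(\Gamma)$ is finitely generated. In that case $X_H$ is a Mori dream space whenever every $H$-invariant class is $G$-invariant.
\end{lemma}

\begin{proof}
Finite generation of $R(\Gamma)$ passes to sublattices, and can be tested on a sublattice of finite index \cite[Section 1.1.2]{ADHL}. So we may assume that $\Gamma$ is pulled back from $X_G$. Then $R(\Gamma)^G$ is a Cox ring of $X_G$, and it is finitely generated exactly when $X_G$ is a Mori dream space \cite[Proposition 2.9]{HK}. The domain $R(\Gamma)$ is integral over $R(\Gamma)^G$, with a finite extension of fraction fields. So one ring is finitely generated if and only if the other is. The last claim follows by passing to a sublattice.
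\end{proof}

\subsection{Geometry of $X_G$ for $n\leq 4$}

\begin{proposition}
\label{prop:fano}
Let $n=3$ and $G=\langle(12)\rangle$, or let $n=4$ and $G=\langle(12)(34),(13)(24)\rangle$. Then $X_G$ is log Fano, hence a Mori dream space.
\end{proposition}

\begin{proof}
For an elliptic curve $E$, define an isogeny $E^{n-1}\to E^n/E$ by
$$(u_1,u_2)\mapsto(u_1,-u_1,u_2),\qquad\text{resp.}\qquad(u_1,u_2,u_3)\mapsto(u_1,u_2,u_3,u_1+u_2+u_3).$$
Its kernel is the diagonal copy of $E[2]$. The sign changes of the $u_i$ induce the action of $G\times\{\pm1\}$. For instance, $u_1\mapsto-u_1$ induces $(12)$, resp.\ $(14)(23)$ composed with $-1$.

Let $x_i$ be the image of $u_i$ in $E/\{\pm1\}=\bbP^1$. For general $E$, the automorphisms of $\bbP^1$ preserving the set of four branch points are those induced by $E[2]$. Hence the $x_i$ and the unordered branch points define a birational map
$$X_G\dashrightarrow\BM_{0,n+3}/\fS_4.$$
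These $n+3$ points are distinct exactly when $u_i\neq\pm u_j$ and $2u_i\neq 0$. This is the locus $\MM_{1,n}\setminus W$, where
$$W=D_{(1,1,-2)},\qquad\text{resp.}\qquad W=D_{(1,1,-1,-1)}+D_{(1,-1,1,-1)}+D_{(1,-1,-1,1)}.$$

Denote the $n+3$ points by $y_i$, and give each pair a weight $c_{ij}$. For $n=3$, all weights are $2/5$. For $n=4$, the weight is $1/2$ for two of the $x_i$, it is $5/12$ for two branch points, and it is $1/4$ for a mixed pair. In both cases $\sum_{j\neq i}c_{ij}=2$ for all $i$. Therefore a suitable power of
$$\prod_{i<j}(y_i-y_j)^{-c_{ij}}\,dy_1\wedge\cdots\wedge dy_{n+3}$$
is invariant under $\operatorname{PGL}_2\times\fS_4$. Dividing by the invariant volume form of $\operatorname{PGL}_2$, we obtain an $\fS_4$-invariant pluricanonical form $\omega$ with no zeros or poles on $\MM_{0,n+3}$. We normalize $\dv\omega$ so that it represents the canonical class.

Each boundary divisor of $\BM_{0,n+3}$ is given by the collision of a set $I$ of two or three points. Fix three points outside $I$ and write $y_i=y+tz_i$ for $i\in I$, with two of the $z_i$ equal to $0$ and $1$. The order of $\omega$ along $t=0$ is
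$$|I|-2-\sum_{\{i,j\}\subset I}c_{ij}\geq-\frac12.$$
So $(\BM_{0,n+3},-\dv\omega)$ is sub-klt. This property is preserved by finite and birational maps when $\omega$ is kept fixed \cite[Lemma 2.30 and Proposition 5.20]{KM}. Hence $(X_G,\Delta)$ is sub-klt, where $\Delta=-\dv_{X_G}\omega\sim_\bbQ-K_{X_G}$.

Next we compute $\dv\omega$ on the stack $\BM_{1,n}$. The $u_i$ and the cross-ratio of the branch points are \'etale coordinates on $\MM_{1,n}$. So $\omega$ has no zeros or poles on $\MM_{1,n}\setminus W$. At a general point of a component of $W$, exactly one $x_i$ meets a branch point, and their difference vanishes to order two. The order of $\omega$ there is $1-2c$, where $c$ is the weight of a mixed pair. The boundary coefficients are then determined by the class of $K_{\BM_{1,n}}$, since the boundary divisors are linearly independent.

For $n=3$, we have $W=2\lambda-\delta_{12}+2\delta_{13}+2\delta_{23}+2\delta_{[3]}$ by \eqref{eq:classes}, and so
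$$\dv\omega=\tfrac15W-\tfrac7{10}\delta_{\irr}+\tfrac15\delta_{12}-\tfrac25(\delta_{13}+\delta_{23})+\tfrac35\delta_{[3]}.$$
For $n=4$, write $\delta_{(k)}=\sum_{|S|=k}\delta_S$. Then $W=3\lambda+\delta_{(2)}+3\delta_{(3)}+3\delta_{[4]}$, and so
$$\dv\omega=\tfrac12W-\tfrac{17}{24}\delta_{\irr}-\tfrac12\delta_{(2)}-\tfrac12\delta_{(3)}+\tfrac12\delta_{[4]}.$$

The map $\pi:\BM_{1,n}\to X_G$ is ramified along $\delta_{[n]}$, where the elliptic tail has an extra involution. It is ramified along each component of $W$, where an involution of $E$ induces a non-trivial element of $G$ on the markings. For $n=3$ it is also ramified along $\delta_{12}$, which $(12)$ fixes pointwise. Now $\pi^*\Delta$ is the ramification divisor minus $\dv\omega$. By the two formulas, it is effective and its support contains every boundary divisor. The boundary divisors span $N^1$, so $\Delta$ is big.

Write $\Delta\sim_\bbQ P+P'$ with $P$ ample and $P'$ effective. For small rational $\epsilon>0$, put $\Delta'=(1-\epsilon)\Delta+\epsilon P'$. Then $(X_G,\Delta')$ is klt and $-(K_{X_G}+\Delta')\sim_\bbQ\epsilon P$ is ample. A $\bbQ$-factorial log Fano variety is a Mori dream space by \cite[Corollary 1.3.2]{BCHM}.
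\end{proof}

\subsection{Geometry of $X_G$ for $n\geq 5$}

\begin{proposition}
\label{prop:notMDS}
For $n\geq 5$, the space $\TMM_{1,n}$ is not a Mori dream space.
\end{proposition}

\begin{proof}
Let $G=\fS_n$ and $A=\{4,\ldots,n\}$, so that $|A|\geq 2$. Consider the maps
$$\BM_{1,\{\bullet,3,*\}}\xrightarrow{\ \kappa\ }\BM_{1,\{1,2,3,*\}}\xrightarrow{\ \iota\ }\BM_{1,n}.$$
Here $\iota=\iota_A$, and $\kappa=\iota_{\{1,2\}}$ attaches the tail at $\bullet$ and is an isomorphism onto $\delta_{12}$.

If $s\in R(\Gamma)$ is homogeneous of degree $D$ and $\iota^*s\neq 0$, let $\nu(s)$ be the order of $\iota^*s$ along $\delta_{12}$. Then the class $\kappa^*(\iota^*D-\nu(s)\delta_{12})$ is effective. For any pair $(D,\nu)$, formula \eqref{eq:restrict} shows that the coefficients of $\delta_{\{3,*\}}$ and $\delta_{\{\bullet,*\}}$ in $\kappa^*(\iota^*D-\nu\delta_{12})$ are
$$M=b_{A\cup\{3\}}-b_A\qquad\text{and}\qquad M'=b_{A\cup\{1,2\}}-b_A-b_{12}+\nu.$$
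Put $L=M+M'$.

Suppose that $R(\Gamma)$ is generated by finitely many homogeneous elements $s_i$ of degrees $D_i$. Let $\Sigma$ be the cone spanned by the pairs $(D_i,\nu(s_i))$ with $\iota^*s_i\neq 0$. By Lemma~\ref{lem:test}(a) for the marking $*$, we have $L\geq 0$ on $\Sigma$, and $L=0$ implies $M=0$. Lemma~\ref{lem:bound} gives $C>0$ with $M\leq CL$ on $\Sigma$.

Take any $s$ of degree $D$ with $\iota^*s\neq 0$, and expand it in monomials of degree $D$ in the $s_i$. One of these monomials has non-zero pullback, vanishing to order at most $\nu(s)$ along $\delta_{12}$. Since $L$ increases with $\nu$ and $M$ does not involve $\nu$, we get
\begin{equation}
\label{eq:linear}
M(D)\leq C\,L(D,\nu(s)).
\end{equation}

We now construct sections violating \eqref{eq:linear}. Put
$$F=\Theta^k_{314}+(k+1)^2\,\Theta_{\{1,2\}}+N\Theta_A.$$
By \eqref{eq:table}, the differences $b_{A\cup U}(F)-b_A(F)$ for $|U|=1,2$ are
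$$
\begin{array}{c|cccccc}
U&\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}\\ \hline
&-k&0&k+1&k^2+k+1&k^2+k+1&k+1.
\end{array}
$$
For $N$ large compared with $k$, the coefficients $b_S(F)$ with $S\supset A$ are positive and exceed all those with $S\not\supset A$. So each of $A$, $A\cup\{3\}$ and $A\cup\{1,2\}$ maximizes $b_S(F)$ among the sets of its size. These three coefficients are therefore unchanged in the divisor $\widehat F$ of \eqref{eq:hat}. In particular, $\widehat F$ does not contain $\delta_A$.

On $\BM_{1,2}$ the locus of points of order two is disjoint from $\delta_{12}$, so $\Theta_A$ is disjoint from the image of $\iota$. The other two terms of $F$ are pulled back by forgetful maps that retain at most one point of $A$. Hence, as a divisor,
$$\iota^*F=\Theta^k_{31*}+(k+1)^2\,\Theta_{\{1,2\}},$$
and this has no boundary component. It follows that $\iota^*\widehat F$ is a well-defined effective divisor, whose multiplicity along $\delta_{12}$ is
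$$\nu=\hat b_{12}-b_{12}(F)=\hat b_{12}-(k+1)^2.$$
On the pair $(\widehat F,\nu)$ we find
$$M=k+1,\qquad M'=k^2+k+1-(k+1)^2=-k,\qquad L=1.$$
A multiple of $\widehat F$ is the divisor of a homogeneous element of $R(\Gamma)$. So \eqref{eq:linear} gives $k+1\leq C$ for all $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
A non-trivial subgroup of $\fS_3$ either contains a transposition or has the same orbits on subsets as $\fS_3$. A transitive subgroup of $\fS_4$ either contains the Klein group of Proposition~\ref{prop:fano}, or is cyclic. In the cyclic case it has the same orbits on subsets as a dihedral group containing the Klein group. In all these cases $X_G$ is a Mori dream space, by Proposition~\ref{prop:fano} and Lemma~\ref{lem:cox}.

A Mori dream space has a polyhedral movable cone \cite[Proposition 1.11]{HK}. So Proposition~\ref{prop:movable} excludes the other groups with $n\leq 4$. Proposition~\ref{prop:notMDS} and Lemma~\ref{lem:cox} exclude all groups with $n\geq 5$. This proves (2). Part (3) now follows from Propositions~\ref{prop:cube} and~\ref{prop:movable}.
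\end{proof}

\section{Effective divisors on quotients with two orbits}
\label{sec:pair}

\subsection{An invariant pair}

Write the set of markings as $I\sqcup\{u,v\}$ with $I=\{1,\ldots,r\}$, and let $H=\fS_r\times\fS_2$. For an $H$-invariant class and $T\subset I$ with $|T|=k\geq 1$, put $f_k=b_{T\cup\{u\}}=b_{T\cup\{v\}}$.

\begin{lemma}
\label{lem:pairineq}
For $r\geq 1$, every pseudo-effective class $D$ satisfies $b_{I\cup\{u\}}+b_{I\cup\{v\}}\geq 0$. If $r\geq 2$, the class $D$ is $H$-invariant and $f_r=0$, then $b_{12}\geq 0$.
\end{lemma}

\begin{proof}
We use induction on $r$. The case $r=1$ is Lemma~\ref{lem:test}(a). Let $r\geq 2$. By \eqref{eq:decomp} and averaging, it suffices to prove both claims for an $H$-invariant class $D\in\CC$. Apply the induction hypothesis to $\iota_{T\cup\{u\}}^*D$, with $*$ in place of $u$, first for $T=\{1\}$ and then for $T=I\setminus\{1\}$. This gives
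$$(f_r-f_1)+f_{r-1}\geq 0,\qquad(f_r-f_{r-1})+f_1\geq 0.$$
Adding them shows that $f_r\geq 0$.

If $f_r=0$, both are equalities. The second is the inequality of Lemma~\ref{lem:test}(a) for the marking $1$ on $\BM_{1,\{1,*,v\}}$, so $f_1=0$. The same lemma for $D$ gives $(r-1)b_{12}+2f_1\geq 0$. Hence $b_{12}\geq 0$.
\end{proof}

\begin{lemma}
\label{lem:pairdiv}
Let $r\geq 2$ and let $c>0$ be rational. For all small rational $\epsilon>0$, there is an effective $H$-invariant class with $b_{12}=-\epsilon$ and $f_r=c\epsilon$.
\end{lemma}

\begin{proof}
Let $(E;p_u,p_v)$ be the geometric generic point of $\MM_{1,2}$. On $E^r$, let $h_i$ be the numerical class of a fiber of the $i$th projection. Put $h=\sum h_i$ and $\xi_{ij}=h_i+h_j-\Delta_{ij}$. With $f=(1+(r-1)\epsilon)/2$, consider the $\bbQ$-divisor
$$P_\epsilon=f\sum_i\big(\{z_i=p_u\}+\{z_i=p_v\}\big)-\epsilon\sum_{i<j}\Delta_{ij}\ \equiv\ h+\epsilon\sum_{i<j}\xi_{ij}.$$

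Blow up the origin of $E^r$, with exceptional divisor $e$. The sections of a line bundle of degree $N$ on $E$ vanish at a given point to orders $0,\ldots,N-2$ and one of $N-1$, $N$. Taking tensor products of adapted bases, we see that for $0\leq m\leq r$,
$$\vol(h-me)=r!\cdot\operatorname{meas}\Big\{x\in[0,1]^r:\sum x_i\geq m\Big\}.$$
At $m=r/2$ this function has value $r!/2$ and a negative derivative, say $-\sigma$.

The volume is a $C^1$ function on the big cone \cite{BFJ}. The automorphism $z_i\mapsto-z_i$ fixes $h$ and $e$ and sends $\xi_{ij}$ to $-\xi_{ij}$. So the derivative of the volume in the direction $\xi_{ij}$ vanishes at $h$ and at $h-\frac r2e$. For $m=r/2-c\epsilon$ we obtain
$$\vol(P_\epsilon)=r!+o(\epsilon),\qquad\vol(P_\epsilon-me)=\frac{r!}2+\sigma c\epsilon+o(\epsilon).$$
Thus $\vol(P_\epsilon-me)>\frac12\vol(P_\epsilon)$ for small $\epsilon$. By translation the same holds at any point of $E^r$.

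Take $N$ large and divisible. The sections of $NP_\epsilon$ with multiplicity at least $Nm$ at $(p_u,\ldots,p_u)$ form a subspace of more than half the dimension. The same is true at $(p_v,\ldots,p_v)$. So some non-zero section satisfies both conditions.

Put $w_{ij}=-\epsilon$ and $w_{iu}=w_{iv}=f$ for $i,j\in I$, put $w_{uv}=0$, and let
$$D=\sum_S\Big(\sum_{\{i,j\}\subset S}w_{ij}\Big)\delta_S-m\big(\delta_{I\cup\{u\}}+\delta_{I\cup\{v\}}\big).$$
The geometric generic fiber of the forgetful map $\BM_{1,r+2}\to\BM_{1,\{u,v\}}$ maps birationally to $E^r$. On this fiber, the first sum in $D$ is the pullback of $P_\epsilon$. The orders along $\delta_{I\cup\{u\}}$ and $\delta_{I\cup\{v\}}$ are the multiplicities at the two points above. Hence $ND$ has a non-zero section on the generic fiber.

So $D$ becomes effective after adding the pullback of a sufficiently ample class on $\BM_{1,\{u,v\}}$. This preserves $H$-invariance, and it changes only $\ell$ and the $b_S$ with $S\supset\{u,v\}$. The resulting class has $b_{12}=-\epsilon$ and
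$$f_r=rf-\tbinom r2\epsilon-m=c\epsilon,$$
as required.
\end{proof}

For $r=2$, this argument takes place on a blow-up of the symmetric square of $E$ at two points of the diagonal. Laface and Ugaglia \cite{LU} proved a related non-polyhedrality result for the blow-up of a symmetric square at one very general point.

\subsection{The quotient $\BM_{1,4}/\fS_3$}

\begin{proposition}
\label{prop:S3}
The cone $\BEff(\BM_{1,4}/\fS_3)$ is spanned by the boundary divisors and the image of $D_{(1,1,1,-3)}$.
\end{proposition}

\begin{proof}
By \eqref{eq:decomp}, it suffices to treat an invariant class $D\in\CC$. For $T\subset\{1,2,3\}$ with $|T|=k$, write $\beta_k=b_T$ and $f_k=b_{T\cup\{4\}}$. Lemma~\ref{lem:test} gives
$$0\leq f_1\leq f_2\leq f_3\leq\ell,\qquad\beta_3\leq 3\beta_2,\qquad f_2\leq\beta_2+2f_1.$$
If $\beta_3\geq 0$, all coefficients of $D$ are non-negative. So let $\beta_3=-3t$ with $t>0$. Then $\beta_2\geq-t$.

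Evaluate the quadratic form of $\iota_{\{1,2\}}^*D$ at $(x_*,x_3,x_4)=(1,-2,0)$, and that of $\iota_{\{3,4\}}^*D$ at $(x_1,x_2,x_*)=(1,-1,0)$. We get
$$f_2+4f_1\geq 27t+10\beta_2,\qquad f_1\leq f_2+2\beta_2.$$
Eliminating $f_2$, and then $f_1$, from the first of these gives
$$6f_1\geq 27t+9\beta_2\geq 18t,\qquad 5f_2\geq 27t+2\beta_2\geq 25t.$$
By \eqref{eq:classes}, the divisor $D_{(1,1,1,-3)}$ has
$$(\beta_2,\beta_3,f_1,f_2,f_3,\ell)=(-1,-3,3,5,5,5).$$
Therefore $D-tD_{(1,1,1,-3)}$ has non-negative coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $r=n-2\geq 2$. By Lemma~\ref{lem:pairineq}, the functions $L=f_r$ and $M=-b_{12}$ satisfy the sign conditions of Lemma~\ref{lem:bound} on $\BEff(X_H)$. By Lemma~\ref{lem:pairdiv}, the ratio $M/L$ is unbounded. So $\BEff(X_H)$ is not polyhedral. If $G\subset H$, then $\BEff(X_H)$ is a linear section of $\BEff(X_G)$, which is therefore not polyhedral either.

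For $n=3$, the second claim follows from Theorem~\ref{thm:main}(1) and (2). Let $n=4$. If $G$ is transitive, then $X_G$ is a Mori dream space and its effective cone is polyhedral. If $G$ has an orbit of size three, then it has the same orbits on subsets as $\fS_3$, and Proposition~\ref{prop:S3} applies. In every other case $G$ preserves a pair.
\end{proof}

\end{document}
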